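# Solitons with complex envelope of driven non-linear and higher order non-linear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons of the driven non-linear Schrödinger equation without assuming that they are phase locked with the source. All meromorphic envelopes travelling at the group velocity of the source are determined. Besides the known real ones there is exactly one family. It consists of cnoidal waves, one bright soliton and one dark soliton, and is given explicitly. In the attractive regime we prove that a complex soliton exists for every source strength below the critical one, above which there is no soliton. For the driven higher order equation we obtain three explicit families of complex solitons, in parameter ranges which include media with no phase locked soliton. Finally, the phase-amplitude coupling produced by a generalised source is shown to exclude all non-constant fractional linear solutions.

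## 1. Introduction

The non-linear Schrödinger equation (NLSE) with a plane wave source models ac-driven Josephson junctions, charge density waves, twin-core fibres and optical cavities; see [1, 2] and the references there. Its exact bright solitons go back to Barashenkov, Bogdan and Zhanlav [3]. A fractional linear transformation gives periodic solutions as well [4]. Vyas, Raju, Kumar and Panigrahi [1] used it to analyse bright and dark solitons, and carried these over to the higher order equation (HNLSE) under a constraint on the coefficients. All these solutions are phase locked, that is, their envelope is real. Solitary waves with complex envelope, the analogues of Bloch solitons, were left as an open problem in [1].

Later work treated phase locked solitons for other powers of the non-linearity [5], their stability [6], and their continuation to weak damping [7]. Lamé polynomials of orders one and two were found to solve related coupled $\phi^4$ models [8]. The closest work to ours is that of Barashenkov and Zemlyanaya [2]. They found numerically two complex solitons of the attractive equation, called twists, and described them as solutions that cannot be constructed analytically. We know of no formula or existence proof for such solitons.

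The aim here is to supply both, and to show that our list of formulae is complete at the velocity considered in [1]. The new solutions come from a singularity that a real ansatz cannot see: a fourth order pole of the envelope at which its conjugate has a double zero.

Section 2 gives the explicit solutions of NLSE and HNLSE. Section 3 proves completeness and finds the range in which complex solitons exist. Section 4 treats the generalised source and closes with open problems.

## 2. Complex envelopes of driven NLSE and HNLSE

We consider

$$i\psi_t+\psi_{xx}+g|\psi|^2\psi+\mu\psi+i\left[a\psi_{xxx}+b|\psi|^2\psi_x+c\psi(|\psi|^2)_x\right]=\kappa e^{i(kx-\omega t)},\tag{1}$$

with real constants and $\kappa\neq0$. In the notation of [1], $(a,b,c)=\bar\epsilon(\tilde A,\tilde B,\tilde C)$. Put $\psi=u(\xi)e^{i(kx-\omega t)}$, where $\xi=x-vt$ and $u$ is complex. With $D=i\,d/d\xi$ and $I=|u|^2$,

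$$aD^3u+dD^2u+VDu-\epsilon u+\kappa=GIu+bI\,Du+cu\,DI,\tag{2}$$

where

$$d=1-3ak,\quad G=g-bk,\quad V=v-2k+3ak^2,\quad \epsilon=\omega+\mu-k^2+ak^3 .$$

A *soliton* is a non-constant solution on the real line with a common finite limit at $\pm\infty$. A solution is *complex* if it is not real-valued. It is *meromorphic* if it extends meromorphically to the whole $\xi$ plane. This class contains every rational expression in $\xi$ and in elliptic, hyperbolic or trigonometric functions of $\xi$.

### Driven NLSE

For $a=b=c=0$ and $v=2k$, equation (2) becomes

$$u''+g|u|^2u+\epsilon u=\kappa .\tag{3}$$

We assume $g\ne0$. For $\epsilon\ne0$ the scale invariant source strength is $H=-g\kappa^2/\epsilon^3$.

**Theorem 1.** *The complex meromorphic solutions of (3) are exactly the functions*

$$u=\alpha\left(e^{2i\theta}+se^{i\theta}\right),\qquad \theta'^2=2\lambda^2(\gamma+\cos\theta),\qquad \gamma=\frac{7s^2-4}{12s}.\tag{4}$$

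*Here $\theta$ is real, analytic and non-constant, and the real numbers $\alpha$, $\lambda>0$ and $s\in(-2,0)\cup(2/7,\infty)$ satisfy*

$$g\alpha^2s=5\lambda^2,\qquad \epsilon=-\frac{23(s^2+2)}{6s}\lambda^2,\qquad \kappa=\frac92\alpha s\lambda^2 .\tag{5}$$

We verify these solutions here and prove completeness in section 3. Leave $\gamma$ free for the moment. The function $Y=e^{i\theta}$ obeys $Y'^2=-\lambda^2Y(Y^2+2\gamma Y+1)$, so it is elliptic or degenerate elliptic. Moreover,

$$u''=-\alpha\lambda^2\left[5Y^3+(8\gamma+\tfrac32s)Y^2+(3+2\gamma s)Y+\tfrac12s\right],\qquad |u|^2u=\alpha^3(Y+s)^2(1+sY).$$

The coefficients of $Y^3$ and $Y^0$ in (3) give the first and last relations in (5). Those of $Y^2$ and $Y$ give

$$\epsilon/\lambda^2=8\gamma-\tfrac{17}{2}s-5/s=2\gamma-5s-7/s,$$

which fixes $\gamma$ and $\epsilon$ as stated. A non-constant real $\theta$ exists precisely when $\gamma>-1$, which is the stated range of $s$.

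The relations (5) can be solved for $\alpha$ and $\lambda$ if and only if $gs>0$ and

$$H=\frac{21870\,s^4}{12167\,(s^2+2)^3}.$$

The right side increases with $|s|$ up to $H_+=1620/12167$ at $|s|=2$, and then decreases to zero. Hence complex meromorphic waves exist exactly for $0<H\le H_+$ if $g>0$, and for $0<H<H_+$ if $g<0$.

These waves are periodic unless $\gamma=1$, that is, unless $s=2$ or $s=-2/7$. In those two cases we may take $Y=(S+iT)^2$, where $S=\operatorname{sech}\lambda\xi$ and $T=\tanh\lambda\xi$.

**Corollary.** *Up to scaling, sign, translation and conjugation, equation (3) has exactly two complex meromorphic solitons. The first is bright and occurs at $H=H_+$:*

$$u=\alpha\left(8S^4-4S^2-1+8iS^3T\right),\qquad |u|^2=\alpha^2(1+8S^2),\tag{6}$$

*with $g\alpha^2=\frac52\lambda^2$, $\epsilon=-\frac{23}2\lambda^2$ and $\kappa=9\alpha\lambda^2$. The second is dark and occurs at $H=79380/391^3$:*

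$$u=\alpha_1\left(56S^4-60S^2+9+8iST(7S^2-4)\right),\qquad |u|^2=\alpha_1^2(81-56S^2),\tag{7}$$

*with $g\alpha_1^2=-\frac5{14}\lambda^2$, $\epsilon=\frac{391}{14}\lambda^2$ and $\kappa=-9\alpha_1\lambda^2$.*

The phase of (6) increases monotonically by $2\pi$. It is therefore a twist in the sense of [2], at their driving strength $h=\sqrt{H_+/2}\approx0.258$. The phase of (7) increases by $4\pi$.

### Driven HNLSE

For real $u$, equation (2) splits into $du''+\epsilon u+Gu^3=\kappa$ and $au'''-Vu'+(b+2c)u^2u'=0$. Eliminating $u'''$ shows that a non-constant phase locked wave requires

$$(b+2c)d=3aG,\qquad Vd=-a\epsilon .\tag{8}$$

If $b=c$, $d\neq0$ and (8) holds, then (2) factorises as

$$\left(1+\frac ad D\right)\left(dD^2u-\epsilon u+\kappa-GIu\right)=0.$$

In that case every solution of (3) with coefficients $(G,\epsilon,\kappa)/d$, real or complex, also solves HNLSE.

Complex envelopes allow us to go beyond (8). For $0<|\beta|<2$ and real $\lambda\ne0$, let

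$$y=e^{-i\varphi},\qquad \tan\frac\varphi2=\sqrt{\frac{2+\beta}{2-\beta}}\,\tanh\left(\tfrac12\lambda\sqrt{4-\beta^2}\,\xi\right).$$

Then $\bar y=1/y$ and $Dy=\lambda R$, where $R=y^2+\beta y+1$. As $\xi\to\pm\infty$, $y$ tends to the two roots of $R$.

**Theorem 2.** *Equation (1) has the following complex solitons, with $\alpha$ real and the remaining constants as given in the proof.*

*(i) If $c=0$, $ab>0$ and $b\neq3ag$, then for every $\beta$ there is a source for which*
$$u=\alpha\left(y^2+\beta y+\frac{\beta^2}{2+\beta^2}\right)$$
*is a solution.*

*(ii) If $a=0$ and $b=c\ne0$, then every source with $0<-G\kappa^2/\epsilon^3<4/27$ supports a solution $u=\alpha(y^2+\beta y)$.*

*(iii) If $a=0$, $b\neq0$ and $c/b\notin\{-3,9/7\}$, then for every $\alpha\ne0$ and $\beta\neq\pm1$ there is a source for which $u=\alpha y^2(y+\beta-1/\beta)$ is a solution.*

By (8), the media in (i) and (ii), and those in (iii) with $b+2c\ne0$, have no phase locked soliton for any source.

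*Proof.* (i) Put $s=\beta^2/(2+\beta^2)$, $s_1=s-1$ and $\Delta=\beta^2-4$. Choose $k=(b+2ag)/(5ab)$, so that $bd=-2aG\neq0$. Set

$$\lambda=-\frac{Gs}{b\beta},\qquad \alpha^2=\frac{12a\lambda^2}{bs},\qquad V=a\lambda^2(12s_1-\Delta),$$

$$\kappa=d\alpha\lambda^2s_1(\Delta-6s_1),\qquad \epsilon=d\lambda^2(\Delta-6s_1)-G\alpha^2s_1^2 .$$

Here $\kappa\ne0$, because $\Delta-6s_1=(\beta^4-2\beta^2+4)/(2+\beta^2)>0$. With $\eta=2y+\beta$ we have

$$u=\alpha(R+s_1),\quad DR=\lambda R\eta,\quad D^2R=\lambda^2R(6R+\Delta),\quad D^3R=\lambda^3R\eta(12R+\Delta).$$

After division by $b\alpha^2\lambda u$, the two sides of (2) become

$$R(s\eta+\beta)-\beta s_1^2/s\qquad\text{and}\qquad(1+\beta y+sy^2)(2y+3\beta-\beta/s).$$

Both equal $2sy^3+\beta(3s+1)y^2+2\beta^2y+\beta(3-1/s)$. The background is $\alpha s_1$.

(ii) Expanding $Iu=\alpha^3(y+\beta)^2(1+\beta y)$ gives

$$Iu=\alpha^2\left[\frac{\beta}{2\lambda}Du+\left(1+\frac{\beta^2}2\right)u+\frac{\alpha\beta^2}2\right].$$

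This first order equation is familiar from solitons of the undriven derivative NLSE on a background [9]. The right side of (2) is $(G+bD)(Iu)$, so (2) holds when

$$\lambda=\tfrac12b\alpha^2\beta,\quad V=G/b+b\alpha^2(1+\tfrac12\beta^2),\quad \epsilon=-G\alpha^2(1+\tfrac12\beta^2),\quad \kappa=\tfrac12G\alpha^3\beta^2 .$$

The last two relations can be solved for $\alpha$ when $-G\kappa^2/\epsilon^3=2\beta^4/(2+\beta^2)^3$. This function takes every value in $(0,4/27)$ for $0<\beta<2$. The background is $-\alpha$.

(iii) Put $s=\beta-1/\beta$, and define

$$(B,C)=\frac{\alpha^2}{\lambda}(b,c),\qquad \hat V=\frac V\lambda,\qquad \hat G=\frac{G\alpha^2}{\lambda^2},\qquad\hat\kappa=\frac{\kappa}{\alpha\lambda^2}.$$

Both sides of (2) are polynomials in $y$ of degree at most five. The coefficients of $y^5,y^4,y,1$ agree if

$$\begin{aligned}12&=s(3B+C),\\ 6s+21\beta+3\hat V&=\hat Gs+B(5s^2+3s\beta+3)+Cs(s+\beta),\\ 6+6s\beta+2s\hat V&=\hat Gs^2+Bs(5+2s^2+2s\beta)-Cs(1+s\beta),\\ 2s+\hat\kappa&=(2B-C)s^2 .\end{aligned}$$

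The solution is $\lambda=\alpha^2s(3b+c)/12$ together with

$$\hat V=6s-9\beta+\frac{18\beta^2}s-5B\beta^2,\qquad \hat Gs=3\hat V-6s+9\beta-B(2s^2+3),\qquad \hat\kappa=s(5Bs-14).$$

The value of $G$ fixes $k$, and $\kappa\neq0$ because $c/b\ne9/7$. At both roots of $R$ we have $u=\alpha/\beta$. Choose $\omega$ so that $\epsilon=\kappa\beta/\alpha-G\alpha^2/\beta^2$. The difference of the two sides of (2) is then $y^2$ times a polynomial of degree at most one, and it vanishes at both roots of $R$. It is therefore zero. ∎

## 3. Analysis of the complex solutions

### Completeness of the list

We now finish the proof of Theorem 1. Combining uniqueness of Laurent series with Nevanlinna theory is a method due to Eremenko [10]. His finiteness hypothesis is not available at the simple poles of (3), so we control those through the zeros of the imaginary part.

Let $u$ be complex and meromorphic. Put $w(\xi)=\overline{u(\bar\xi)}$, $r=u-w\not\equiv0$ and $\Phi=-\epsilon-guw$. Then

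$$u''=\Phi u+\kappa,\qquad w''=\Phi w+\kappa,\qquad r''=\Phi r,\qquad (uw'-wu')'=\kappa r,\tag{9}$$

and $E=u'w'+\epsilon uw+\frac g2u^2w^2-\kappa(u+w)$ is constant.

*Step 1: the poles.* Let $z$ be the local coordinate at a pole, with $u\sim u_0z^m$ and $w\sim w_0z^n$. Exchanging $u$ and $w$ if necessary, we take $m<0$ and $m\le n$. The first equation in (9) gives $\Phi\sim m(m-1)z^{-2}$, so $m+n=-2$. The second then reads

$$\kappa=-6(n+1)w_0z^{n-2}+O(z^{n-1}).$$

This leaves two possibilities.

* $m=n=-1$. By the last identity in (9), $r$ has no residue, so it is holomorphic here. Since $r''/r\sim2z^{-2}$, it has a zero of order exactly two.
* $m=-4$ and $n=2$, with $w_0=-\kappa/18$ and $gu_0w_0=-20$.

*Step 2: a fourth order pole and the value of $E$ determine the solution.* Suppose two such expansions first differ at relative order $j\ge1$, by $u_0Xz^{j-4}$ in $u$ and $w_0Zz^{j+2}$ in $w$. Then

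$$(j^2-9j-20)X=20Z,\qquad (j^2+3j-38)Z=20X .$$

The determinant is $(j+1)(j-4)(j^2-3j-90)$, whose only positive integer root is $4$. For $j=4$ we get $Z=-2X$, and the two values of $E$ differ by $(48+20+18)u_0w_0X\neq0$. So expansions with the same $E$ coincide.

*Step 3: growth.* We use the Nevanlinna functions $m$, $\mathcal N$ and $\mathcal T=m+\mathcal N$ at radius $\varrho$, and the following standard facts about a meromorphic $f\not\equiv0$ [11].

* $\mathcal T(1/f)=\mathcal T(f)+O(1)$.
* $m(f^{(l)}/f)=O(\log\varrho+\log^+\mathcal T(f))$ outside a set of radii of finite measure.
* If $\mathcal T(f)=O(\log\varrho)$ outside such a set, then $f$ is rational.

Write $\mathcal S$ for error terms of the kind in the second fact with $f=u$, noting that $\mathcal T(w)=\mathcal T(u)$. The identities

$$\Phi=\frac{r''}r,\qquad \frac\kappa w=\frac{w''}w-\Phi,\qquad u=-\frac{\Phi+\epsilon}{gw}$$

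give in turn $m(\Phi)=\mathcal S$, $m(1/w)=\mathcal S$ and $m(u)=\mathcal S$. Hence also $m(w)=\mathcal S$ and $m(r)=\mathcal S$.

Let $\mathcal N_4$ count the fourth order poles of $u$, each once. By Step 1, $\mathcal T(r)=8\mathcal N_4+\mathcal S$. Simple poles of $u$ are double zeros of $r$, so they contribute at most $4\mathcal N_4+\mathcal S$ to $\mathcal N(u)$. Thus

$$\mathcal T(u)\le8\mathcal N_4+\mathcal S.\tag{10}$$

If there were no fourth order pole, $u$ would be rational and $\Phi=r''/r$ would vanish at infinity. Then $|u|^2=uw$ would stay bounded as $\xi\to\infty$ along the real axis, giving $\kappa=u''-\Phi u\to0$. So $u$ has a fourth order pole $\xi_0$.

*Step 4: symmetries.* The point $\bar\xi_0$ is a fourth order pole of $w$, so $\tau=\xi_0-\bar\xi_0\neq0$. Translations, reflection and the exchange of $u$ and $w$ preserve the equations and $E$. Step 2 therefore gives three facts:

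* $u$ and $w$ are even about $\xi_0$;
* $u(\xi+\tau)=w(\xi)$ and $w(\xi+\tau)=u(\xi)$;
* the fourth order poles of $u$ form the set $\xi_0+\Lambda$, where $\Lambda$ is its period group.

In particular $2\tau\in\Lambda$, $\tau\notin\Lambda$ and $\bar\Lambda=\Lambda$.

If $\Lambda$ has rank two, $u$ is elliptic. If it has rank one, (10) gives $\mathcal T(u)=O(\varrho)$. Then $u$ takes each value finitely often in a period strip, and by Picard's theorem it is rational in $e^{\ell\xi}$, where $2\pi i/\ell$ generates $\Lambda$ and $\ell$ is real. In both cases evenness makes $u$ a rational function of

$$Y=K\left[\wp(\xi-\xi_0)-\wp(\tau)\right].$$

Here $K$ is a constant and $\wp$ is the Weierstrass function of $\Lambda$, or its $\sinh^{-2}$ degeneration.

Modulo $\Lambda$, the function $Y$ has only a double pole at $\xi_0$ and a double zero at $\bar\xi_0$. We can therefore choose $K$ so that $Y(\xi)Y(\xi+\tau)=1$. Likewise $Y(\xi)\overline{Y(\bar\xi)}$ is a positive constant. A shift by $\tau$ inverts this constant, so it equals one. Thus $Y=e^{i\theta}$ with $\theta$ real on the real axis.

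*Step 5: there are no simple poles.* We have $u=F(Y)$ and $w=F(1/Y)$, where $F$ is rational, with a double pole at infinity and a simple zero at the origin. In the rank one case $Y$ omits its limit at $\xi=\pm\infty$, which is $1$ or $-1$. The function $F$ is finite at that value, because $\Phi=r''/r$ stays bounded as $\xi\to\pm\infty$.

By Step 1, $r=F(Y)-F(1/Y)$ has poles only at $Y=0$ and $Y=\infty$, both double. It changes sign under $Y\to1/Y$, so

$$r=\alpha\left(Y-Y^{-1}\right)\left(Y+Y^{-1}+s\right),\qquad\alpha\ne0 .$$

For every $s$, all zeros of this function of $Y$ have order one or three. A finite pole of $F$ would give a simple pole of $u$. At that point $Y'\neq0$, so $r$ would have a zero of order two in $Y$, which is impossible.

Hence $F=\alpha(Y^2+sY)$. Since $w=\bar u$ on the real axis, $\alpha$ and $s$ are real. Finally, $Y'^2$ is a cubic in $Y$ vanishing at $0$, and $(Y'/Y)^2$ is unchanged by the shift $\tau$, which sends $Y$ to $1/Y$. So $\theta'^2=c_0+c_1\cos\theta$, with real constants and $c_1\neq0$. Changing the sign of $Y$ if necessary makes $c_1>0$. The calculation of section 2 now gives (4) and (5). ∎

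### The range of existence

Closed form complex solitons occur at isolated source strengths. In the attractive regime, complex solitons themselves fill the whole range of the two phase locked solitons of [3].

**Theorem 3.** *Let $g>0$. If $0<H<4/27$, equation (3) has a complex soliton on the same background as its real solitons. If $\epsilon\ge0$ or $H>4/27$, it has no soliton of any kind.*

*Proof.* Equation (3) describes a particle in the plane with potential $\frac g4|u|^4+\frac\epsilon2|u|^2-\kappa\operatorname{Re}u$. If $\epsilon\geq0$ or $H>4/27$, its only critical point is the global minimum. Conservation of energy then excludes solitons.

For $0<H<4/27$, scale (3) to

$$u''=(1-|u|^2)u-h,\qquad h=\sqrt H,\qquad u=p+iq .$$

Let $A\in(0,1/\sqrt3)$ solve $A-A^3=h$, and normalise the potential $U$ by $U(A)=0$. The rest point $u=A$ is a hyperbolic saddle of the flow. On the real axis,

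$$U(p)=\tfrac14(p-A)^2\left[(p+A)^2-2(1-A^2)\right].$$

The set $\Omega=\{(p,p'):p'^2+2U(p)<0\}$ consists of two bounded open lobes, $\Omega_+$ with $p>A$ and $\Omega_-$ with $p<A$. They are bounded by the orbits of the real solitons $\sigma_\pm$. The soliton $\sigma_-$ has two simple zeros.

Below we consider complex solutions of zero energy. They are uniformly bounded together with their derivatives, and all zeros of $q$ are simple.

*Step 1: angular momentum.* The function $J=pq'-qp'$ is bounded and obeys $J'=hq$. If $q>0$ on a half-line, then $q$ is integrable there, so $q$, $q'$ and $J$ tend to zero. This has three consequences.

* $q$ cannot keep one sign on the whole line.
* If $q>0$ on $(\xi_1,\infty)$, then $J<0$ on $[\xi_1,\infty)$.
* A zero of $q$ with $q'>0$ and $p>0$ is followed by another zero. There $J>0$ and $q'<0$, so $p<0$.

*Step 2: passage near the saddle.* Put $f=p-A$ and $\nu=\sqrt{1-3A^2}$, and fix $\nu<\nu_1<\nu_2<\sqrt{1-A^2}$. Define

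$$P=\nu|f|+|f'|,\qquad Q=\nu_2|q|+|q'|,\qquad\mathcal B=\{P+Q<\delta_0\},$$

with $\delta_0$ small. We claim there is $\delta>0$ with the following property. If a solution lies in $\mathcal B$ at a point $\xi_*$ where $ff'=0$ and $q>0$, then in one of the two directions it reaches $\partial\mathcal B$ with $q$ staying positive, and $Q\ge\delta$ on arrival.

Reversing $\xi$ if necessary, assume $q'(\xi_*)\geq0$. While the solution remains in $\mathcal B$ we have $q''\ge\nu_2^2q$. So $q$ increases and $Q'\ge\nu_2Q$, which forces an exit. Also $f''=\nu^2f+O(f^2+q^2)$, whence $P'\le\nu_1P+Q$ almost everywhere. Thus

$$(P/Q)'\le1-(\nu_2-\nu_1)P/Q .$$

Zero energy gives $f'^2-\nu^2f^2=O(P^3+Q^2)$, and the left side is $\pm P^2$ at $\xi_*$. So $P/Q$ is bounded by a fixed constant at $\xi_*$, and hence up to the exit. This proves the claim.

*Step 3: a solution with $q>0$ on a half-line tends to $A$ along it.* By Step 1, $Q\to0$. The limit set therefore lies in the figure eight $\partial\Omega$, and by invariance it contains the saddle. If it contained another point, it would contain a whole loop.

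The solution would then make infinitely many visits to $\mathcal B$, coming arbitrarily close to the saddle. At the ends of late visits $|f|$ is bounded below, by the energy relation. So $f^2$ has an interior minimum during arbitrarily late visits. By Step 2, $Q\ge\delta$ at arbitrarily late times, a contradiction.

In particular, a solution for which $q$ has finitely many zeros is a soliton.

*Step 4: the return map.* Each point of $\Omega$ determines a zero energy solution with $q=0$ and $q'>0$. Let $M$ send the point to the value of $(p,p')$ at the next zero of $q$. Let $\Gamma\subset\Omega$ be the set where there is no next zero. By conjugation symmetry, the iterates of $M$ record successive zeros. As a Hamiltonian section map, $M$ is an area-preserving diffeomorphism of the open set $\Omega\setminus\Gamma$ onto its image. By Step 1 it is defined on all of $\Omega_+$. We need two further properties.

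(a) *$M(\Omega_+)$ has compact closure in $\Omega$.* Between a point of $\Omega_+$ and its image there is a point where $f=0$. If that point lies in $\mathcal B$, Step 2 applies. If not, the energy relation gives $P=O(Q)$ there, so $Q$ is bounded below. Either way, $\max Q$ on this arc has a uniform positive lower bound.

The length of the $\xi$ interval is bounded below by Sturm comparison, and $q''$ is bounded. So $\int q\,d\xi$ is bounded below as well. At the end of the arc $pq'=J\ge h\int q\,d\xi$. Hence $p'^2+2U(p)=-q'^2$ stays away from zero on $M(\Omega_+)$.

(b) *$\Gamma$ is connected and lies in no compact subset of $\Omega$.* By Step 3, $\Gamma$ consists of the last zeros of those orbits in the stable manifold on which $q$ is eventually positive. The local stable manifold is a graph over the $u$ plane and is invariant under conjugation. So these orbits are parametrised by a small open upper semicircle about $A$. Each has a last zero by Step 1. This zero is simple and so varies continuously, which shows that $\Gamma$ is connected.

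One end of the semicircle belongs to $\sigma_-$. Orbits near that end follow $\sigma_-$ on a fixed compact interval, which we take to contain both zeros of $\sigma_-$ and to end at the semicircle. They therefore have a zero of $p$ with $p'<0$ in this interval. That zero cannot come after the last zero of $q$, since it would give $J=-qp'>0$, contrary to Step 1. So the last zero of $q$ lies in the fixed interval, where $q'\to0$ as the end of the semicircle is approached. Thus $\Gamma$ accumulates on $\partial\Omega$.

*Step 5: areas.* The use of area preservation to force homoclinic orbits goes back to Poincaré; see also [12]. Suppose there is no complex soliton. We show by induction that, for every $n\geq1$, the set $W_n=M^n(\Omega_+)$ is defined and has compact closure in $\Omega$, and that each point of $\partial W_n$ has only finitely many earlier zeros.

For $n=1$, compactness is (a). If a point of $\partial W_1$ had a preimage, that preimage would lie in $\overline{\Omega_+}\cap\Omega=\Omega_+$. This is impossible, since $W_1$ is open.

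Assume the statement for $n$. A point of $\Gamma\cap\partial W_n$ would give a complex soliton by Step 3, so there is none. By (b), $\Gamma$ then misses $\overline{W_n}$ altogether. Hence $M$ is a diffeomorphism near $\overline{W_n}$, and the statement follows for $n+1$.

All $W_n$ have the area of $\Omega_+$, and $\Omega$ has finite area, so two of them overlap. By injectivity, some $W_n$ with $n\geq1$ meets $\Omega_+$. Being connected, $\overline{W_n}$ is then a compact subset of the open set $\Omega_+$ with the same area as $\Omega_+$. This is impossible. ∎

## 4. The case of a generalised source

Phase and amplitude were coupled in [1] by replacing the source with $\kappa e^{i(\chi(\xi)-\omega t)}$ and taking $\psi=\rho(\xi)e^{i(\chi(\xi)-\omega t)}$. This gives $\chi'=v/2+L/\rho^2$, with a constant $L$, and

$$\rho''+g\rho^3+\epsilon\rho=\kappa+\frac{L^2}{\rho^3},\qquad\epsilon=\omega+\mu+\frac{v^2}4 .\tag{11}$$

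The fractional linear ansatz led there to seven algebraic conditions, which were left to numerical study. They can be settled exactly.

**Proposition 4.** *If $L\neq0$, every meromorphic solution of (11) is constant. In particular, the fractional linear ansatz gives no soliton and no cnoidal wave.*

*Proof.* Multiplying (11) by $\rho^3$ shows that $\rho$ has no zero, so $f=1/\rho$ is entire. If $f$ is not constant, the first integral of (11) reads

$$f'^2=-L^2f^6+C_0f^4+2\kappa f^3-\epsilon f^2-g/2,$$

with a constant $C_0$. It follows that $|f|\le C_1(1+|f'/f|)$ for some constant $C_1$. By the facts quoted in section 3, $f$ is a polynomial. The two sides of the first integral then have different degrees, a contradiction. ∎

To conclude, exact solitons with a varying phase are supported by the ordinary plane wave source, and the coupling in (11) gives none with meromorphic amplitude. For NLSE with $v=2k$, the complex solitons of closed form are exactly (6) and (7). In the attractive regime, complex solitons exist throughout $0<H<4/27$.

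Several questions remain open. We have not classified meromorphic waves with $v\neq2k$, and the list for HNLSE is not claimed to be complete. The endpoint $H=4/27$ and the range of complex solitons in the repulsive regime are undecided. We make no claim of stability; the twists computed in [2] were found there to be unstable.

## References

[1] V M Vyas, T S Raju, C N Kumar and P K Panigrahi, *Soliton solutions of driven non-linear and higher order non-linear Schrödinger equations*, arXiv:nlin/0511014.

[2] I V Barashenkov and E V Zemlyanaya, *Travelling solitons in the externally driven nonlinear Schrödinger equation*, arXiv:1107.0483.

[3] I V Barashenkov, M M Bogdan and T Zhanlav, in *Nonlinear World* (World Scientific, 1990); I V Barashenkov and Yu S Smirnov, Phys. Rev. E **54** (1996) 5707.

[4] T S Raju, C N Kumar and P K Panigrahi, *Exact solitary wave solutions of the nonlinear Schrödinger equation with a source*, arXiv:nlin/0308012.

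[5] F Cooper, A Khare, N R Quintero, F G Mertens and A Saxena, *Forced nonlinear Schrödinger equation with arbitrary nonlinearity*, arXiv:1111.6135.

[6] W Feng, M Stanislavova and A G Stefanov, *On the Barashenkov–Bogdan–Zhanlav solitons and their stability*, arXiv:2004.10866.

[7] L Bengel, *Stability of solitary wave solutions in the Lugiato–Lefever equation*, arXiv:2312.08205; L Bengel and B de Rijk, arXiv:2502.03189.

[8] A Khare and A Saxena, *Higher order periodic solutions of coupled $\phi^4$ models*, arXiv:0806.1564; see also arXiv:nlin/0608047.

[9] T Kawata and H Inoue, J. Phys. Soc. Japan **44** (1978) 1968; E Mjølhus, Phys. Scr. **40** (1989) 227.

[10] A Eremenko, *Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation*, arXiv:nlin/0504053.

[11] W K Hayman, *Meromorphic Functions* (Clarendon Press, Oxford, 1964).

[12] F Oliveira, Ergod. Th. Dynam. Sys. **7** (1987) 567; P Le Calvez and M Sambarino, *Homoclinic orbits for area preserving diffeomorphisms*, arXiv:1912.06792.
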